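# Instance-Optimal Generalized Uniformity Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized uniformity testing asks whether a discrete distribution is uniform on its unknown support. Its worst-case sample complexity is known for constant error probability, but it can be polynomially larger than what a particular input requires. We give one efficient tester that is optimal on every non-uniform input and for every error probability: up to a universal constant, it needs no more samples than the best test designed with knowledge of the input up to relabeling. The proof also applies to a known domain, where it removes the polylogarithmic loss in the tester of Blanc, Canonne and Waingarten. As consequences, we obtain a sequential algorithm whose only further loss is an unavoidable iterated logarithm, and the optimal worst-case dependence on the error probability.

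## 1 Introduction

Distribution testing asks how many independent samples are needed to decide whether an unknown distribution has a given property. Its basic problem is uniformity testing. On a known domain of size $n$, telling the uniform distribution from those at total variation distance $\varepsilon$ takes $\Theta(\sqrt n/\varepsilon^2)$ samples [Pan08, VV14]. The optimal dependence on the error probability is also known [DGPP18].

Batu and Canonne [BC17] dropped the assumption that the domain is known. Their tester must accept the whole class $\mathcal C_U$ of distributions that are uniform on some finite set. It takes $O(1/(\varepsilon^6\|p\|_3))$ samples in expectation, and they showed that every non-uniform $p$ requires $\Omega(1/\|p\|_3)$. Diakonikolas, Kane and Stewart [DKS18] improved the upper bound to
$$O\left(\frac1{\varepsilon^{4/3}\|p\|_3}+\frac1{\varepsilon^2\|p\|_2}\right),\tag{1}$$
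and proved it tight in the worst case over distributions with $\|p\|_2\asymp n^{-1/2}$ and $\|p\|_3\asymp n^{-2/3}$.

These results do not determine what a given $p$ costs. For a known domain, Blanc, Canonne and Waingarten [BCW25] proposed competing with a test that knows $p$ up to relabeling, and they did so within a polylogarithmic factor. Adar [Ada26] obtained instance-optimal bounds for the related task of estimating $\|p\|_2$. In this work we meet the benchmark of [BCW25] within a constant factor, whether or not the domain is known.

### 1.1 Our Results

Let $p$ be a distribution on a countably infinite domain, and let $\delta\in(0,1/3]$. Define $\mathrm{opt}_\delta(p)$ as the least $k$ for which some $k$-sample test accepts each member of $\mathcal C_U$, and rejects each relabeling of $p$, with probability at least $1-\delta$. The test may depend arbitrarily on $p$. We write $\mathrm{opt}=\mathrm{opt}_{1/3}$.

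In the *known-domain* version, $p$ and its relabelings live on a given set $[n]$, and $\mathcal C_U$ is replaced by the single uniform distribution on $[n]$.

**Theorem 1.1.** *There is an efficient algorithm which, given an integer $k\ge1$ and $\delta\in(0,1/3]$, draws $O(k)$ samples from $p$ and satisfies the following.*

1. *If $p\in\mathcal C_U$, it accepts with probability at least $1-\delta$.*
2. *If $\mathrm{opt}_\delta(p)\le k$, it rejects with probability at least $1-\delta$.*

*The implied constant is universal. The same holds in the known-domain version.*

By the definition of $\mathrm{opt}_\delta$, only the constant can be improved. We have not tried to optimize it. The next result needs no sample budget; it is a *tracking* algorithm in the sense of [BCW25].

**Theorem 1.2.** *There is an algorithm which, given only $\delta$, keeps sampling until it rejects. It rejects a member of $\mathcal C_U$ with probability at most $\delta$. It rejects any other $p$ after an expected*
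$$O\Big(\mathrm{opt}_\delta(p)+\mathrm{opt}(p)\log\log\big(e^e+\mathrm{opt}(p)\|p\|_3\big)\Big)\tag{2}$$
*samples. In the known-domain version the same holds with $\|p\|_3$ replaced by $1$.*

The iterated logarithm cannot be removed. A coin of bias $\beta$ has $\mathrm{opt}=\Theta(\beta^{-2})$. By a theorem of Farrell [Far64], a test that with positive probability never stops on a fair coin takes $\Omega(\beta^{-2}\log\log(1/\beta))$ expected samples along some sequence $\beta\to0$.

Finally, we return to the model of [BC17]. Put
$$\Psi(n)=\frac{n^{2/3}\log^{1/3}(1/\delta)}{\varepsilon^{4/3}}+\frac{\sqrt{n\log(1/\delta)}}{\varepsilon^2}+\frac{\log(1/\delta)}{\varepsilon^2}.$$

**Theorem 1.3.** *There is an algorithm which, given only $\varepsilon$ and $\delta$, accepts $p\in\mathcal C_U$ and rejects $p$ with $d_{\rm TV}(p,\mathcal C_U)\ge\varepsilon$, each with probability at least $1-\delta$. Its expected number of samples is simultaneously:*

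- *at most (2), if $p\notin\mathcal C_U$;*
- *at most $\log(1/\delta)$ times (1);*
- *$O(\Psi(n))$, if $p$ has support size at most $n$. This bound also holds with probability $1-\delta$.*

*Conversely, for $n\ge2$ and $\varepsilon\le1/6$, some $p$ of support size at most $n$ has $d_{\rm TV}(p,\mathcal C_U)\ge\varepsilon$ and $\mathrm{opt}_\delta(p)=\Omega(\Psi(n))$.*

The gain over (1) can be polynomial. For small $\varepsilon$, let $p$ put mass $\varepsilon$ on one point and spread the rest evenly over at least $\varepsilon^{-4}$ others. Its two norms and its distance to $\mathcal C_U$ are all $\Theta(\varepsilon)$, so (1) is of order $\varepsilon^{-3}$.

Now draw $s=C/\varepsilon$ samples, and reject if exactly one value repeats and its multiplicity lies in $[3,s/2]$. This is likely under $p$. It is unlikely under a uniform distribution on $r$ points: for $r>10s^{3/2}$ triples are rare, for $2\le r\le10s^{3/2}$ at least two values are likely to repeat, and for $r=1$ the multiplicity is $s$. Thus $\mathrm{opt}(p)=O(1/\varepsilon)$, and (2) is $O(1/\varepsilon)$ for constant $\delta$. This example also refutes the instance-by-instance lower bound $\Omega(1/(\varepsilon\|p\|_3))$ conjectured at the end of [BC17].

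### 1.2 Overview and Techniques

As in [DKS18], we restrict attention to the set of values seen in a first batch of samples. If $p$ is uniform, the counts of these values in two further batches are independent. Otherwise, a value that is frequent in one batch tends to be frequent in the other. We measure this correlation at a range of thresholds. Scanning thresholds is familiar from higher criticism [DJ04] and from the interval tester of [BCW25].

If $p$ passes these checks, its probabilities satisfy a short list of inequalities, which we call a *certificate*. The main step shows that a certificate defeats every test that has a constant factor fewer samples. Reducing the sample size by a constant factor shrinks the $j$-th order deviation from uniformity exponentially in $j$. This pays for scanning all thresholds, so no logarithm is lost.

To compare the resulting sample distributions, we bound a permanent by a complex Gaussian integral. This method is due to Han and Niles-Weed [HN24]. We need a variant for truncated measures whose average differs from the reference measure. It takes the place of the Wishful Thinking Theorem [Val11] used in [BC17]. Very small $\delta$ is handled by the profile-counting idea of [ADJOP11].

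### 1.3 Organization

Section 2 collects the tools. Section 3 shows that our tester either rejects or finds a certificate, and Section 4 turns a certificate into a lower bound. Section 5 deduces the three theorems.

## 2 Preliminaries

### 2.1 Definitions and notation

Logarithms are natural. The letters $c,C$ denote positive constants that may change from line to line. "Efficient" means polynomial time in the sample size and $\log(1/\delta)$, with unit-cost real arithmetic.

The *profile* of a sample is the multiset of its nonzero counts. A *rate vector* is a summable nonnegative vector $\lambda$. Its *profile law* is the law of the profile of independent counts $\mathrm{Poi}(\lambda_i)$. Drawing $\mathrm{Poi}(m)$ samples from $p$ corresponds to $\lambda=mp$.

The *affinity* of two distributions is $\rho(P,Q)=\sum_z\sqrt{P(z)Q(z)}$. It is jointly concave, multiplicative on products, and nondecreasing under randomized maps. It satisfies $d_{\rm TV}^2\le1-\rho^2$. A test with error probabilities $\alpha,\beta$ forces $\rho\le\sqrt\alpha+\sqrt\beta$.

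A rate vector $\lambda$ is *$s$-hidden at $x$* if its profile law has affinity at least $e^{-s}$ with some mixture, over $r\ge0$, of the profile laws of the constant vectors $(x,\dots,x)$ of length $r$. In the known-domain version, $r$ must equal the length of $\lambda$. We omit $x$ when it does not matter.

By thinning, if $\lambda$ is $s$-hidden then so is $\eta\lambda$ for $\eta\le1$. We also have $\rho(\mathrm{Poi}(x),\mathrm{Poi}(y))=e^{-(\sqrt x-\sqrt y)^2/2}$. So a coordinate of rate $y$ can be appended to a vector hidden at $x$ in two ways:

- *matching* it with a new coordinate of rate $x$ adds $(\sqrt y-\sqrt x)^2/2$ to $s$;
- *dropping* it, that is, comparing it with rate $0$, adds $y/2$ to $s$. This is allowed only for an unknown domain.

### 2.2 Useful results from previous work

We use the Chernoff and Bernstein inequalities freely. For $X\sim\mathrm{Poi}(x)$,
$$\Pr[|\sqrt X-\sqrt x|\ge s]\le2e^{-s^2},\qquad \Pr[X\ge j]\le x^j/j!.\tag{3}$$
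If $P=\mathrm{Poi}(y)$ and $Q=\mathrm{Poi}(x)$, then $\mathbb E_Q[(P/Q)^2]=e^{(y-x)^2/x}$.

**Fact 2.1.** *The tests defining $\mathrm{opt}_\delta$ may be taken to depend only on the profile. Moreover, $\mathrm{opt}_{\delta^r}(p)\le Cr\,\mathrm{opt}_\delta(p)$ for $r\ge1$.*

*Proof.* Average the test over orderings of the sample and over permutations of the first $M$ domain elements. On samples within those $M$ elements, the result depends only on the profile. There are finitely many profiles, so on an infinite domain we may pass to a subsequential limit as $M\to\infty$. For the second claim, a majority of $2s+1$ runs errs with probability at most $(4\delta(1-\delta))^s\le\delta^{s/10}$. ∎

Theorems 1.2 and 1.3 use two earlier results. The first is the bound $\mathrm{opt}(p)=\Omega(1/\|p\|_3)$ of [BC17]. The second is the tester of [DKS18], which has error $1/3$ and expected sample complexity (1). Theorem 1.1 uses neither.

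### 2.3 Some structural results

We write $|R|$ for the total mass of a measure $R$.

**Lemma 2.2.** *Let $P_1,\dots,P_M,Q$ be distributions on $\{0,1,\dots\}$, with $Q$ of full support. Let $R_i\le P_i$ be nonnegative measures. With norms in $L^2(Q)$, suppose that*
$$\sigma:=\frac1M\sum_i\|R_i/Q-1\|^2\le\frac16,\qquad\text{and put}\qquad\Delta=\frac1M\Big\|\sum_i(R_i/Q-1)\Big\|^2.$$
*Then the profile laws of $\bigotimes_iP_i$ and $Q^{\otimes M}$ have affinity at least $\frac12e^{-3\Delta}\prod_i|R_i|^{3/2}$.*

*Proof.* Let $g_i=R_i/Q$ and $G(x)=\mathbb E_\pi\prod_ig_{\pi(i)}(x_i)$, where $\pi$ is a uniform permutation. Under $Q^{\otimes M}$ we have $\mathbb EG=\prod_i|R_i|$. By Hölder's inequality, the affinity is at least $\mathbb E\sqrt G\ge(\mathbb EG)^{3/2}(\mathbb EG^2)^{-1/2}$. It therefore suffices to show $\mathbb EG^2\le2e^{6\Delta}$.

Let $f_i=g_i-|R_i|$, the projection of $g_i-1$ orthogonal to the constants. Since $0\le\langle g_i,g_j\rangle\le1+\langle f_i,f_j\rangle$,
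$$\mathbb EG^2=\mathbb E_\pi\prod_i\langle g_i,g_{\pi(i)}\rangle\le\sum_{r=0}^M\frac{(M-r)!}{M!}\sum_{|F|=|F'|=r}\operatorname{per}\big(\langle f_i,f_j\rangle\big)_{i\in F,j\in F'}.$$
Put $z_i=\langle f_i,\xi\rangle$, where $\xi$ is a standard complex Gaussian vector in the span of the $f_i$. By Wick's formula, the inner sum is $\mathbb E|e_r(z)|^2$, where $e_r$ is the elementary symmetric polynomial. Different degrees are orthogonal, and $M!/(M-r)!\ge(M/e)^r$. So with $t^2=e/M$,
$$\mathbb EG^2\le\mathbb E\prod_i|1+tz_i|^2\le\mathbb E\exp\Big(2t\,\mathrm{Re}\sum_iz_i+t^2\sum_i|z_i|^2\Big)=\frac{\exp\langle b,(I-A)^{-1}b\rangle}{\det(I-A)}.$$
Here $b=t\sum_if_i$ and $A=t^2\sum_if_if_i^{\mathsf T}$. We have $\|b\|^2\le e\Delta$ and $\operatorname{tr}A\le e\sigma<1/2$. The right side is thus at most $2e^{2e\Delta}$. ∎

The next lemma uses the fact that, on an unknown domain, zero counts are invisible.

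**Lemma 2.3.** *Let $\lambda$ be a finite rate vector and let $0\le R_i\le\mathrm{Poi}(\lambda_i)$. Let $\nu$ be a positive multiple of the restriction of $\mathrm{Poi}(x)$ to $\{1,2,\dots\}$. Suppose that*
$$\sigma:=\sum_i\sum_{j\ge1}\frac{R_i(j)^2}{\nu(j)}<\frac16,\qquad\text{and put}\qquad\Delta=\sum_{j\ge1}\frac{(\sum_iR_i(j)-\nu(j))^2}{\nu(j)}.$$
*Then, for an unknown domain, $\lambda$ is $\big(1+3\Delta-\frac32\sum_i\log|R_i|\big)$-hidden at $x$.*

*Proof.* Pad $\lambda$ with zeros to length $M$, taking $R_i$ to be the point mass at $0$ on the new coordinates. Let $Q$ equal $\nu/M$ on positive integers, with its remaining mass at $0$. For large $M$, the law $Q$ is a mixture of $\mathrm{Poi}(x)$ and $\mathrm{Poi}(0)$. Hence $Q^{\otimes M}$ has the profile law of a random number of coordinates of rate $x$. As $M\to\infty$, the quantities $\sigma,\Delta$ of Lemma 2.2 converge to those above, because the value $0$ contributes $O(1/M)$ to each. ∎

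## 3 The Upper Bound

We first describe the inequalities that an accepted distribution satisfies, and then give the tester.

### 3.1 Certificates

Fix $N\ge L\ge1$ and $\mu>0$. These will stand for the number of values seen, the logarithm of the inverse error probability, and a typical rate. Set
$$\tau=\sqrt{L/N},\qquad T=\log(N/L),\qquad\mu_1=\min(\mu,1),\qquad h(x)=(\sqrt x-\sqrt\mu)^2.$$
Let $J$ be the largest integer $j\ge2$ with $(j/(e^3\mu))^j\le N/L$, or $J=1$ if there is none. The left side is at most $1$ up to $j=e^3\mu$ and increases afterwards. Using $(j/e)^j\le j!\le j^j$, we get
$$J\ge\mu,\qquad\frac{j!}{\mu^j}\le e^{3j}\frac NL\quad(2\le j\le J),\qquad\frac{\mu^j}{j!}\le e^{-2j}\frac LN\quad(j>J).\tag{4}$$

For a rate vector $\lambda$, put $h_i=h(\lambda_i)$ and $\theta_i^2=(\lambda_i-\mu)^2/\mu\ge h_i$. Define
$$(v_i,\kappa_i)=\begin{cases}(1-e^{-\lambda_i},\ \min(\lambda_i,h_i))&\text{for an unknown domain,}\\(1,\ h_i)&\text{for a known domain,}\end{cases}$$
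and let $V=\sum_iv_i$. The set of *exceptional* coordinates is
$$E=\{i:\ h_i\ge32(T+1)\ \text{ or }\ \lambda_i>4J\}.$$
If $\lambda_i>4J$, then $\lambda_i/4\le h_i\le\lambda_i$. In particular $h_i\ge1$ on $E$. Let $\gamma=1/640$.

**Definition 3.1.** For $D\ge1$, the pair $(\mu,N)$ is a *$D$-certificate for $\lambda$ at level $L$* if $(V+L)/D\le N\le D(V+L)$ and
$$\sum_{i\in E}\kappa_i\le DL,\tag{C1}$$
$$\sum_iv_i\min(\mu_1\theta_i^2,1)\le D\big(\mu_1\sqrt{NL}+L\big),\tag{C2}$$
$$\sum_{i\notin E,\ h_i\ge9}v_ie^{\gamma h_i}\le D\sqrt{NL},\tag{C3}$$
$$\sum_{i:\ 164\mu\le\lambda_i\le4j}v_i\frac{\lambda_i^j}{j!}\le D^j\Big(\sqrt{NL\mu^j/j!}+L\Big)\qquad(2\le j\le J+1).\tag{C4}$$

### 3.2 Testing Uniformity

Let $L=\log(10/\delta)$. Throughout this subsection, $m\ge C_0L$ for a sufficiently large constant $C_0$. The constant $\Gamma$ is fixed in Lemma 3.2.

**Algorithm 1.**

1. Draw five independent batches of $\mathrm{Poi}(m)$ samples, with count vectors $X^0,X^1,X^2,X,Y$. Let $S_0$ and $S$ be the supports of $X^0$ and $X^2$. Abort, with an arbitrary answer, if more than $10m$ samples are needed or $S_0$ is empty.
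2. Set $N=|S_0|+L$ and $\mu=(L+\sum_{i\in S_0}X_i^1)/|S_0|$. For a known domain, instead set $S=[n]$, $N=n+L$ and $\mu=m/n$. Let $Q=\mathrm{Poi}(\mu)$.
3. For each tuple $(A,B,q,t)$ below, reject if
$$Z:=\sum_{i\in S}\big(1_A(X_i)-Q(A)\big)\big(1_B(Y_i)-Q(B)\big)>\Gamma\big(\sqrt{NqLt}+Lt\big).$$
   - (a) $A=B=(\mu,\infty)$, with $q=\mu_1^2$ and $t=1$.
   - (b) $A=B=\{x:h(x)\ge t\}$ and $q=4e^{-2t}$, for integers $1\le t\le T/4+1$.
   - (c) $A=[\lfloor t/2\rfloor,\infty)$, $B=[\lceil t/2\rceil,\infty)$ and $q=(82\mu)^t/t!$, for integers $\max(2,41\mu)\le t\le J+1$.
4. Reject if $\sum_{i\in S}\phi(X_i)>\Gamma L$, where $\phi(x)=\max\{0,\ h(x)/2-T,\ x-J\}$.
5. Otherwise accept.

There are $O(m+L)$ checks, so the algorithm is efficient. It aborts with probability at most $2e^{-cm}\le e^{-L}$. Below we ignore the cap on the number of samples and count this event as a failure. By (3), every tuple satisfies $Q(A)Q(B)\le q$.

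**Lemma 3.2.** *Let $\Gamma$ be a large enough constant, and let $p$ be uniform on $n$ points (on all of $[n]$ if the domain is known). With probability at least $1-\delta$, Algorithm 1 accepts, $N\le n+L$, and $\mu\ge m/(4n)$.*

*Proof.* First fix $\mu,N,S$ with $|S|\le8N$, and suppose that the counts $X_i,Y_i$ for $i\in S$ are independent with law $Q$. Each $Z$ is then centered with variance at most $8Nq$. By Bernstein's inequality, its check fails with probability at most $e^{-c\Gamma Lt}$.

By (3), $\mathbb E_Qe^{h/2}\le3$. Together with (4), this gives
$$\mathbb E_Qe^\phi\le1+3e^{-T}+\sum_{j>J}(e\mu)^j/j!\le1+4L/N.$$
So Step 4 rejects with probability at most $e^{(32-\Gamma)L}$. For large $\Gamma$, the total rejection probability is at most $e^{-578L}$. This settles the known-domain case.

For an unknown domain, let $\mu_*=m/n$ be the true rate and let $n'=\min(n,m)$. Except with probability $2e^{-cm}\le e^{-L}$, we have $|S|\le2n'$ and $|S_0|\ge n'/4$. The first bound follows from the size of the batch. For the second, use a Chernoff bound if $n>m$. If $n\le m$, a union bound over the sets of at most $n/4$ points gives failure probability $2^ne^{-3m/4}$.

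Write $s_0=|S_0|$. By (3), except with probability $2e^{-L}$,
$$\big|\sqrt{s_0\mu-L}-\sqrt{s_0\mu_*}\big|\le\sqrt L.$$
This implies $\mu_*\le4\mu$ and $|\sqrt{s_0\mu}-\sqrt{s_0\mu_*}|\le2\sqrt L$. Hence $s_0(\mu-\mu_*)^2/\mu\le36L$.

Condition on such $X^0,X^1,X^2$. Steps 3 and 4 read $2|S|\le16s_0$ counts. The likelihood ratio of their true law to the law considered above has second moment at most $e^{576L}$. By Cauchy–Schwarz, the rejection probability is at most $e^{-L}$. The failure probabilities sum to less than $10e^{-L}=\delta$. ∎

**Lemma 3.3.** *There is a constant $D$ such that, for every $p$, with probability at least $1-\delta$, either Algorithm 1 rejects or $(\mu,N)$ is a $D$-certificate for $\lambda=mp$ at level $L$.*

*Proof.* By Chernoff bounds, $(V+L)/3\le N\le3(V+L)$ except with probability $2e^{-L}$. Condition on such $X^0,X^1$. It suffices to prove (C1)–(C4) under the assumption that each check passes with conditional probability greater than $e^{-L}$. Write $P_i=\mathrm{Poi}(\lambda_i)$. The events $i\in S$ are independent and have probabilities $v_i$.

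*The checks in Step 3.* The mean of $Z$ is $\Sigma=\sum_iv_i\pi_i$, where
$$\pi_i=(P_i(A)-Q(A))(P_i(B)-Q(B)).$$
Each $\pi_i$ is nonnegative: it is a square in (a) and (b), and in (c) Poisson tails increase with the rate. The second moment of the $i$-th term is at most
$$v_i(P_i(A)+Q(A))(P_i(B)+Q(B))\le v_i(9\pi_i+8q).\tag{5}$$
When $A=B$, this inequality follows from $(x+y)^2\le2(x-y)^2+8y^2$. In (c) with $\lambda_i<41\mu$, the product of the two brackets is at most $4q$ by (3). In (c) with $\lambda_i\ge41\mu$, let $a\in\{\lfloor t/2\rfloor,\lceil t/2\rceil\}$. Then $41\mu\le t\le3a$, so
$$P_i([a,\infty))\ge e^{-41\mu}\frac{(41\mu)^a}{a!}\ge\frac{2\mu^a}{a!}\ge2Q([a,\infty)),\tag{6}$$
which again gives (5).

By (5) and Bernstein's inequality, $Z\ge\Sigma/2-C(\sqrt{NqL}+L)$ with probability at least $1-e^{-L}$. Our assumption therefore implies
$$\Sigma\le C\big(\sqrt{NqLt}+Lt\big).\tag{7}$$

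*Condition (C2).* In (a), the derivative of $\mathrm{Poi}(x)(A)$ in $x$ is $\mathrm{Poi}(x)(\lfloor\mu\rfloor)$. If $\mu\ge1$, Stirling's formula shows that this is at least $c/\sqrt\mu$ for $|x-\mu|\le\sqrt\mu/2$. If $\mu<1$, it is at least $e^{-2}$ for $x\le2$. By monotonicity, $\pi_i\ge c\min(\mu_1\theta_i^2,1)$, and (7) gives (C2).

*Condition (C3).* In (b), if $h_i\ge9t$, then (3) gives $P_i(A)-Q(A)\ge1-2e^{-4}-2e^{-1}>1/5$. Also $L\le e^{2-2t}\sqrt{NL}$ for $t\le T/4+1$. So (7) gives
$$\sum_{i:\ h_i\ge9t}v_i\le Ce^{-t/2}\sqrt{NL}.$$
For $i\notin E$ with $h_i\ge9$, the level $t=\min(\lfloor h_i/9\rfloor,\lfloor T/4\rfloor+1)$ satisfies $t\ge h_i/160$, so $e^{\gamma h_i}\le e^{t/4}$. Summing over $t$ proves (C3).

*Condition (C4).* The sum is empty if $j<41\mu$. Otherwise use (c) with $t=j$. For the indices in the sum, (6) gives $\pi_i\ge P_i(A)P_i(B)/4\ge e^{-8j}\lambda_i^j/(4\,j!)$. Now apply (7).

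*Condition (C1).* We claim that $\mathbb Ee^{-\phi(X_i)}\le e^{-h_i/32}$ for $i\in E$. If $h_i\ge32(T+1)$, then except with probability $2e^{-h_i/4}$ we have $h(X_i)\ge h_i/4$, and so $\phi(X_i)\ge h_i/16$. The claim follows since $h_i\ge32$. If $\lambda_i>4J$, then $\mathbb Ee^{J-X_i}\le e^{-\lambda_i/3}$, which also suffices.

Since $h_i\ge1$ on $E$, we have $1-v_i+v_ie^{-h_i/32}\le e^{-c\kappa_i}$. As $\phi\ge0$, Markov's inequality shows that Step 4 passes with probability at most $\exp(\Gamma L-c\sum_E\kappa_i)$. This proves (C1). ∎

## 4 The Lower Bound

We now show that a certificate rules out every test with a slightly smaller budget.

**Proposition 4.1.** *For every $D$ there are $\eta\in(0,1)$ and $C'$ with the following property. If $\lambda$ has a $D$-certificate at level $L$, then $\eta\lambda$ is $C'L$-hidden.*

*Proof.* We choose $\eta$ small in terms of $D$, and then $\tau_0<1$ small in terms of $D$ and $\eta$, as required in Case 3. Constants $c,C$ depend only on $D$. Constants $C'$ may also depend on $\eta$ and $\tau_0$.

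For an unknown domain, drop all but finitely many coordinates, of total rate at most $1$. This at most doubles $D$, so we may assume that $\lambda$ is finite.

**Case 1: $\tau\ge\tau_0$.** Here $N\le C'L$ and $T\le C'$. For $i\notin E$ we have $h_i\le C'$, and so $\kappa_i\le C'v_i$. With (C1), this gives $\sum_i\kappa_i\le C'L$. Match the coordinates with $\kappa_i=h_i$ at $\mu$, and drop the others. Then $\lambda$ is $C'L$-hidden.

**Case 2: $\tau<\tau_0$ and $\mu\le\tau/\tau_0$.** Here $\mu<1$ and $N\mu^2\le C'L$. If $J\ge2$, then $(J/e^3)^J\le\mu^2N/L\le C'$. So $J\le C'$, and $\lambda_i\le C'$ outside $E$. On $E$ we have $\lambda_i\le4\kappa_i$. Using $\lambda_i^2\le2(\lambda_i-\mu)^2+2\mu^2$, conditions (C1) and (C2) give
$$\sum_iv_i\min(\lambda_i^2,\lambda_i)\le C'L.\tag{8}$$

For a known domain, the probability of seeing no repeated value is $\prod_i(1+\lambda_i)e^{-\lambda_i}\ge e^{-C'L}$. By Maclaurin's inequality, each profile without repetitions is at least as likely under the constant vector with the same sum. So $\lambda$ is $C'L$-hidden.

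For an unknown domain, drop the coordinates with $\lambda_i>1/20$, at cost $C'L$ by (8). If no positive rate remains, we are done. Otherwise the remaining rates satisfy $\sum_i\lambda_i^3\le C'L$. Let $R_i$ be the restriction of $\mathrm{Poi}(\lambda_i)$ to $\{0,1,2\}$, and set
$$w=\sum_i\lambda_ie^{-\lambda_i},\qquad x=\frac1w\sum_i\lambda_i^2e^{-\lambda_i},\qquad\nu(j)=\frac{wx^{j-1}}{j!}.$$
Then $\nu(j)=\sum_iR_i(j)$ for $j=1,2$. In Lemma 2.3 we therefore have $\sigma\le1/20+1/800$. By Cauchy–Schwarz,
$$\Delta=\sum_{j\ge3}\nu(j)\le wx^2\le\sum_i\lambda_i^3.$$
Also $|R_i|\ge e^{-\lambda_i^3}$. So $\lambda$ is again $C'L$-hidden.

**Case 3: $\tau<\tau_0$ and $\mu>\tau/\tau_0$.** Now $J\ge2$ and $L/\mu_1\le\sqrt{NL}$. Since $\min(\mu_1\theta_i^2,1)\ge\mu_1\min(h_i,1)$, conditions (C2) and (C3) give
$$\sum_{i\notin E}v_i(e^{\gamma h_i}-1)\le C\sqrt{NL}.\tag{9}$$

If the domain is unknown and $\mu>1$, let $I=\{i\notin E:\lambda_i<\mu/4\}$. Otherwise let $I=\emptyset$. On $I$ we have $h_i\ge\mu/4$, so (9) gives
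$$\sum_{i\in I}v_i\le Ce^{-\gamma\mu/4}\sqrt{NL}.\tag{10}$$

Let $H$ be the complement of $E\cup I$. Call the instance *sparse* if the domain is unknown and $\mu\le1$. For $i\in H$, put $w_i=\lambda_i$ in the sparse case and $w_i=1$ otherwise. Then $v_i\le w_i\le2v_i\max(1,\lambda_i)$ in the sparse case, and $v_i\le w_i\le Cv_i$ otherwise.

*Step 1: rates far above $\mu$.* Define
$$a_{ij}=\frac{\lambda_i^j}{\sqrt{j!\,\mu^j}},\qquad H_j=\{i\in H:164\mu\le\lambda_i\le4j\}.$$
On $H_j$ we have $w_i\le Cjv_i$ and $\lambda_i^j/j!\le(4e)^j$. By (C4) and (4), there is a constant $C_1$ such that, for $2\le j\le J$,
$$\sum_{i\in H_j}w_ia_{ij}\le C_1^j\sqrt{NL},\qquad\max_{i\in H_j}a_{ij}\le C_1^j/\tau.$$
Put $K=\max(164,4C_1^2)$. Let $H^+=\{i\in H:\lambda_i>K\mu\}$ and $H^-=H\setminus H^+$. On $H^-$ we have $w_i\le Cv_i$ and $\theta_i^2\le4Kh_i$.

If $i\in H^+\setminus H_j$, then $s=\lceil\lambda_i/4\rceil$ lies in $(j,J]$ and $i\in H_s$. For $j<r\le s$ we have $r\le\lambda_i$, so
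$$a_{ir}/a_{i,r-1}=\lambda_i/\sqrt{r\mu}\ge\sqrt K\ge2C_1.$$
Hence $a_{ij}\le(2C_1)^{j-s}a_{is}$. Summing over $s$ yields
$$\sum_{i\in H^+}w_ia_{ij}\le2C_1^j\sqrt{NL},\qquad\max_{i\in H^+}a_{ij}\le C_1^j/\tau\qquad(2\le j\le J).\tag{11}$$

*Step 2: centering.* Let $W=\sum_Hw_i$ and $\bar\mu=\sum_Hw_i\lambda_i/W$. We have $v_i\le\kappa_i$ on $E$. So (C1) and (10) give $W\ge V-C\tau N\ge cN$. On $H^+$ we have $a_{i2}\ge\mu$, so (11) gives $W\le CV+C\sqrt{NL}/\mu\le CN$.

Apply (9) on $H^-$, and (11) with $j=2$ on $H^+$, to get $\sum_Hw_i\theta_i^2\le C\sqrt{NL}$. By Jensen's inequality,
$$\bar\theta^2:=(\bar\mu-\mu)^2/\mu\le C\tau.$$
Since $\tau<\tau_0\min(1,\mu)$, we obtain $\bar\theta^2\le1$ and $\mu/2\le\bar\mu\le2\mu$.

*Step 3: comparison with one Poisson law.* Let $x=\eta\bar\mu$, $Q=\mathrm{Poi}(x)$ and $P_i=\mathrm{Poi}(\eta\lambda_i)$. Let $g_i=P_i/Q$, and let $\chi$ be the indicator of $\{0,\dots,J\}$. Norms are in $L^2(Q)$. Write
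$$g_i=1+\vartheta_i\psi+r_i,\qquad\vartheta_i=\frac{\eta\lambda_i-x}{\sqrt x},\qquad\psi(j)=\frac{j-x}{\sqrt x}.$$
The three terms are orthogonal, $\|\psi\|=1$, and $\sum_Hw_i\vartheta_i=0$. Moreover,
$$\|g_i-1\|^2=e^{\vartheta_i^2}-1,\qquad\|r_i\|=(e^{\vartheta_i^2}-1-\vartheta_i^2)^{1/2}\le e^{\vartheta_i^2}-1.\tag{12}$$

On $H^-$, for small $\eta$, we have $\vartheta_i^2\le4\eta(\theta_i^2+\bar\theta^2)\le\gamma h_i+\bar\theta^2$. So (9) gives
$$\sum_{H^-}w_i(e^{\vartheta_i^2}-1)\le C\sqrt{NL}+C\tau W\le C\sqrt{NL}.\tag{13}$$

On $H^+$, put $y_i=\lambda_i\sqrt{2\eta/\mu}$ and $b_i=\sum_{j=2}^J(2\eta)^{j/2}a_{ij}$. Then $|\vartheta_i|\le y_i$ and $y_i^2\le\sqrt2\,b_i$. For small $\eta$, (11) gives
$$\sum_{H^+}w_ib_i\le C\eta\sqrt{NL},\qquad\sum_{H^+}w_ib_i^2\le C\eta^2N.\tag{14}$$
Since $\eta\mu/2\le x\le\eta\lambda_i$,
$$\|g_i\chi\|\le\sum_{j\le J}\frac{P_i(j)}{\sqrt{Q(j)}}\le e^{-\eta\lambda_i/2}(1+y_i+b_i).\tag{15}$$
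Using (12) when $y_i\le1$ and (15) when $y_i>1$, we get
$$\|r_i\chi\|\le Cb_i,\qquad\|(g_i-1)\chi\|^2\le C(b_i+b_i^2)\qquad(i\in H^+).$$

By (3) and (4), $Q((J,\infty))\le L/N$. The linear terms cancel in the weighted sum, so (12)–(14) now give
$$\Big\|\sum_Hw_i(g_i\chi-1)\Big\|\le\sum_Hw_i\|r_i\chi\|+W\sqrt{L/N}\le C\sqrt{NL},\tag{16}$$
$$\sum_Hw_i\|g_i\chi-1\|^2\le C(\tau+\eta^2)N.\tag{17}$$

The truncation loses little mass. For small $\eta$, apply (4) on $H^-$, and (C4) with $j=J+1$ together with (4) on $H^+$, to get
$$\sum_Hw_iP_i((J,\infty))\le\sum_Hw_i\frac{(\eta\lambda_i)^{J+1}}{(J+1)!}\le CL.\tag{18}$$
Also $P_i((J,\infty))\le4\eta\le1/2$ on $H$, by Markov's inequality.

*Step 4: the sparse case.* Let $R_i$ be the restriction of $P_i$ to $\{0,\dots,J+1\}$. For $j\ge1$,
$$R_i(j)=\frac{\eta w_i}jQ(j-1)\,(g_i\chi)(j-1).$$
Apply Lemma 2.3 with $\nu(j)=\eta WQ(j-1)/j$, which is a multiple of $Q(j)$. By (16), $\Delta\le CL$. Furthermore,
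$$\sigma\le\frac1W\sum_Hw_i\,\eta\lambda_i\|g_i\chi\|^2.$$
On $H^-$ we have $\vartheta_i^2\le C\eta$, so $\|g_i\|^2\le C$. On $H^+$, (15) gives $\eta\lambda_i\|g_i\chi\|^2\le C(\eta\lambda_i+b_i^2)$. Thus $\sigma\le C(\eta\bar\mu+\eta^2)<1/6$.

Finally, $1-|R_i|\le\min\{1/2,\ w_iP_i((J,\infty))\}$, so $\prod_i|R_i|\ge e^{-CL}$ by (18). Hence $(\eta\lambda_i)_{i\in H}$ is $CL$-hidden at $x$.

*Step 5: the non-sparse case.* Here $w_i=1$. For $i\in H$, take $R_i=P_i\chi$. Condition on the set $U\subseteq I$ of coordinates with a nonzero count. With probability at least $1/2$, we have $|U|\le2\sum_Iv_i$.

For $i\in U$, let $R_i$ be $P_i$ conditioned on being nonzero, and put $\ell=\eta\lambda_i\le x$. By convexity, $e^{\ell^2/x}-1\le(\ell/x)(e^\ell-1)$. Therefore
$$1\le\|R_i/Q\|^2=\frac{e^x(e^{\ell^2/x}-1)}{(e^\ell-1)^2}\le\frac{e^x}x\le\frac{2e^{2\eta\mu}}\eta,$$
where the last step uses $\mu>1$. Take $\eta\le\gamma/8$. By (10), the sums over $U$ of $\|R_i/Q-1\|$ and of its square are both at most $C\sqrt{NL}/\eta$.

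Apply Lemma 2.2 to $H\cup U$, which has at least $cN$ elements. By (17), $\sigma\le C(\eta^2+\tau/\eta)\le1/6$. By (16), $\Delta\le C'L$. By (18), $\prod_i|R_i|\ge e^{-CL}$. Averaging over $U$ and using joint concavity, we find that $(\eta\lambda_i)_{i\in H\cup I}$ is $C'L$-hidden at $x$. For a known domain $I$ is empty, so the number of coordinates is preserved.

*Step 6: exceptional coordinates.* Match $i\in E$ at $x$ if $\kappa_i=h_i$, and drop it otherwise. Since $h(\bar\mu)\le\bar\theta^2\le1\le h_i$, each costs at most $2\kappa_i$. By (C1), the total cost is at most $2DL$. ∎

**Corollary 4.2.** *For every $D$ there are $c_0,C_0>0$ with the following property. If $L=\log(10/\delta)$, $m\ge C_0L$, and $mp$ has a $D$-certificate at level $L$, then $\mathrm{opt}_\delta(p)>c_0m$.*

*Proof.* Take $\eta,C'$ from Proposition 4.1, and let $\delta'=e^{-2C'L}/16$. Suppose that $\mathrm{opt}_\delta(p)\le c_0m$, with $c_0$ small. Fact 2.1 gives a profile test with error $\delta'$ that uses at most $\eta m/2$ samples.

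Given a Poissonized sample, run this test on a random subsample of the required size, and accept if there are too few samples. Under any constant rate vector, it rejects with probability at most $\delta'$. Under $\eta mp$, it accepts with probability at most $\delta'+e^{-\eta m/8}\le2\delta'$, for large $C_0$. The affinity is therefore at most $(1+\sqrt2)\sqrt{\delta'}<e^{-C'L}$. This contradicts Proposition 4.1. ∎

## 5 Proofs of the Main Theorems

### 5.1 A fixed budget

*Proof of Theorem 1.1.* Take $D$ from Lemma 3.3, and take $C_0$ large enough for Section 3 and Corollary 4.2. Put $m=C_2k$, where $C_2\ge1/c_0$ is a large integer.

If $m\ge C_0L$, run Algorithm 1. Lemma 3.2 gives the first claim. If $\mathrm{opt}_\delta(p)\le k$, then Corollary 4.2 shows that $mp$ has no $D$-certificate. So Lemma 3.3 gives the second claim.

If $m<C_0L$, draw exactly $m$ samples. Reject if the observed profile has probability at most $\delta2^{-m}$ under every member of $\mathcal C_U$. There are at most $2^m$ profiles, so the first claim holds.

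Now suppose that $\mathrm{opt}_\delta(p)\le k$. Since $2^m\le\delta^{-O(C_0)}$ and $C_2$ is large, Fact 2.1 gives an $m$-sample profile test $\mathcal T$ with error at most $\delta2^{-m-1}$. Each profile that we accept has probability greater than $\delta2^{-m}$ under some member of $\mathcal C_U$. So $\mathcal T$ accepts that profile with probability at least $1/2$. These profiles therefore have total probability at most $\delta2^{-m}$ under $p$.

This rule is efficient. Under the uniform distribution on $r$ points, a profile with $d$ parts has probability $r(r-1)\cdots(r-d+1)/r^m$, times the number of set partitions of its shape. If $d<m$, this decreases for $r\ge m^2$. If $d=m$, its supremum is $1$. ∎

### 5.2 No budget

*Proof of Theorem 1.2.* Sample until some value appears three times, and let $m_0$ be the number of samples drawn. For a known domain, set $m_0=1$ instead. At stage $t=1,2,\dots$, run the algorithm of Theorem 1.1 on fresh samples, with $k=2^tm_0$ and error $\delta/(4t^2)$. Reject as soon as one stage does. The errors sum to less than $\delta$.

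By Fact 2.1,
$$\mathrm{opt}_{\delta/(4t^2)}(p)\le C\big(\mathrm{opt}_\delta(p)+\mathrm{opt}(p)\log(2t)\big).$$
Once $2^tm_0$ exceeds the right side, this and every later stage rejects with probability at least $11/12$. Given $m_0$, the expected cost is therefore
$$O\big(m_0+\mathrm{opt}_\delta(p)+\mathrm{opt}(p)\log\log(e^e+\mathrm{opt}(p)/m_0)\big).$$

It remains to average over $m_0$ for an unknown domain. Among $s$ samples, the number of triple collisions has mean $\binom s3\|p\|_3^3$ and variance $O(y^3+y^4+y^5)$, where $y=s\|p\|_3$. By Chebyshev's inequality on successive blocks of $C/\|p\|_3$ samples, $\mathbb Em_0=O(1/\|p\|_3)=O(\mathrm{opt}(p))$. Also $\Pr[m_0\le s]\le s^3\|p\|_3^3$, so $\mathbb E[1/m_0]\le2\|p\|_3$. Jensen's inequality now gives (2). ∎

### 5.3 A proximity parameter

*Proof of Theorem 1.3.* It suffices to construct a tester with the third guarantee. We then interleave it with the algorithm of Theorem 1.2 and an amplified copy of the tester of [DKS18], and return the first answer. Dividing $\delta$ by a constant affects only the constants.

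*The tester.* Call a sample a *repeat* if its value has been seen before. Sample until there are $\lceil10L\rceil$ repeats. Let $d$ be the number of distinct values seen, and put $\hat n=d^2/L+2d$. Run Algorithm 1 with $m=C_3\Psi(\hat n)$, for a large constant $C_3$. Accept if it accepts, $N\le\hat n+L$, and $\mu\ge m/(4\hat n)$. Otherwise reject.

*Completeness.* Let $p$ be uniform on $n$ points, and put $d_0=\lceil\min(\sqrt{nL},n/2)\rceil$. The number of repeats before $d_0$ distinct values are seen is a sum of independent geometric variables $G_i$, for $0\le i<d_0$. They satisfy $\mathbb Ee^{G_i/2}\le e^{4i/n}$, and $\sum_{i<d_0}i/n\le L$. So $d\ge d_0$ except with probability $e^{-L}$. In that case $\hat n\ge n$, and Lemma 3.2 applies.

*Soundness.* Let $d_{\rm TV}(p,\mathcal C_U)\ge\varepsilon$. By Lemma 3.3, it suffices to exclude a certificate with $N\le\hat n+L$ and $\mu\ge m/(4\hat n)$. Suppose there is one. Let $F=\{i:\lambda_i\ge\mu/4\}$, and let $u_F$ be uniform on $F$. Then
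$$\sum_i\kappa_i=\|\sqrt\lambda-\sqrt\mu\,1_F\|_2^2\ge m\big(1-\rho(p,u_F)^2\big)\ge\varepsilon^2m.$$
If $F$ is empty, the sum equals $m$ and the bound still holds.

By (C1) and (C3), the indices with $i\in E$ or $h_i\ge9$ contribute at most $C\sqrt{NL}$ to this sum. The others satisfy $\kappa_i\le Cv_i\min(\mu_1\theta_i^2,1)/\mu_1^2$. Indeed, on $F$ we have $v_i\ge c\mu_1$ and $\kappa_i\le9\min(\theta_i^2,1)$. Outside $F$ we have $\kappa_i\le Cv_i$ and $\mu_1\theta_i^2\ge\mu_1^2/2$. So (C2) gives
$$\varepsilon^2m\le C\big(\sqrt{NL}/\mu_1+L/\mu_1^2\big).$$
If $\mu\ge1$, the right side is at most $C(\sqrt{\hat nL}+L)$. If $\mu<1$, use $N\le Cm$ and $1/\mu\le4\hat n/m$ to get $m\le C\hat n^{2/3}L^{1/3}\varepsilon^{-4/3}$. Either conclusion contradicts the choice of $C_3$.

*Cost.* Let $p$ have support size at most $n$. The values of mass at least $1/(2n)$ carry at least half the mass. Except with probability $e^{-s/16}$, the first $s$ samples therefore contain $s/8$ repeats or cover mass $s/(16n)$. In the latter case, the next $s$ samples contain $s^2/(32n)$ repeats, except with probability $e^{-s^2/(128n)}$.

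Thus, for $y\ge C$, the first phase ends within $y(L+\sqrt{nL})$ samples, except with probability $2e^{-cyL}$. On that event, $d\le n$ implies $\hat n\le Cy^2n$. The total cost is then $O(y^2\Psi(n))$. This proves both forms of the third guarantee.

*The converse.* We may assume that $n$ is even. Let $p$ give mass $(1+2\varepsilon)/n$ to $n/2$ points and $(1-2\varepsilon)/n$ to $n/2$ others. Pair the heavy points with the light ones. Each pair contributes at least $\min(4\varepsilon,1-2\varepsilon)/n=4\varepsilon/n$ to the $\ell_1$ distance from any member of $\mathcal C_U$. So $d_{\rm TV}(p,\mathcal C_U)\ge\varepsilon$.

Set $m=\Psi(n)$, $\mu=m/n$ and $N=V+L$. Then $V\asymp\min(m,n)$, and every point of the support has $\theta_i^2=\theta^2:=4\varepsilon^2\mu$. We claim that
$$V\theta^2\le C\sqrt{NL}.\tag{19}$$
Write $\Psi_1,\Psi_2,\Psi_3$ for the three terms of $\Psi(n)$, so that $\Psi_1^3=n\Psi_2^2$. If $m\ge n$, then $\Psi_1\le m/3+2\Psi_2/3$, so $m\le C(\Psi_2+\Psi_3)$. If $m<n$, then $\Psi_3\le\Psi_2\le\Psi_1$, so $m\le3\Psi_1$. Each bound gives (19).

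Condition (C2) follows from (19), and the sums in (C4) are empty. If $\theta^2<9$, then (C1) and (C3) are trivial. Otherwise $\mu\ge1$, and (19) forces $N\le CL$. Then $\sum_i\kappa_i\le n\theta^2\le CL$ and $T\le C$, which give (C1) and (C3). So $mp$ has a certificate with an absolute constant $D$.

If $m\ge C_0L$, Corollary 4.2 gives $\mathrm{opt}_\delta(p)=\Omega(\Psi(n))$. If $m<C_0L$, note that $p$ is pointwise at least $2/3$ times the uniform distribution on its support. Any valid $k$-sample test then accepts $p$ with probability at least $(2/3)^{k+1}$, so $k=\Omega(L)=\Omega(\Psi(n))$. ∎
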